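\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[An exact criterion for robust permanence]{Robust permanence for ecological maps: an exact criterion and its smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study difference equations $X^i_{t+1}=X^i_tA_i(X_t)$ for communities of structured species. Roth, Salceanu and Schreiber gave a sufficient condition and a weaker necessary condition for their robust permanence. We give a condition, on Lyapunov exponents along pseudo-orbits in the extinction set, that is both necessary and sufficient. For $C^1$ models in which no species is neutral at the origin, it also characterizes robust permanence in every H\"older topology $C^\alpha$, $\alpha<1$. When it fails, an explicit smooth perturbation causes exponentially fast extinction, and this persists under further $C^1$-small perturbations. The range $\alpha<1$ is optimal: we construct a three-species model that is $C^1$ robustly permanent but is not $C^\alpha$ robustly permanent for any $\alpha<1$.
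\end{abstract}
\maketitle

\section{Introduction}

Whether a community can persist is usually decided on a model whose rates are known only approximately. A model is permanent if all communities that start with every species present end up in one compact set that avoids extinction. It is robustly permanent if this remains true after small changes of the per-capita growth rates \cite{HuS}. The second notion depends on the meaning of ``small''. Schreiber \cite{S00} worked with the $C^r$ topologies, while later authors have mostly used the uniform topology.

The standard test descends from the average Lyapunov functions of Hofbauer \cite{H81}. It involves the long-term growth rate $r_i(\mu)$ of species $i$ with respect to an invariant measure $\mu$.
\begin{description}
\item[Condition C] \emph{the dynamics on the extinction set has a Morse decomposition such that $\max_ir_i(\mu)>0$ for every invariant probability measure $\mu$ carried by one Morse set.}
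\end{description}
This condition implies robust permanence for unstructured models \cite{S00,HSZ,GH} and for structured differential equations \cite{HS10}. Roth, Salceanu and Schreiber \cite{RSS} proved the same for the structured, possibly non-invertible maps
\begin{equation}\label{model}
X^i_{t+1}=X^i_tA_i(X_t),\qquad i=1,\dots,m.
\end{equation}
For $C^2$ maps they also showed that the inequality in Condition C is necessary for ergodic $\mu$. Rock-paper-scissors cycles \cite{ML} show that the ergodic inequalities alone do not suffice.

Condition C has since been carried over to models with feedbacks \cite{PS} and with pulses \cite{S25,CMP}, and it can be verified through acyclic invasion graphs \cite{HS22}. These works characterize robust permanence only within special classes of models. An example of Hofbauer and Schreiber \cite{HS04}, in which permanent and non-permanent vector fields are both dense in an open set, indicates how delicate the general case is.

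Our main result replaces invariant measures by pseudo-orbits in the extinction set. We only use \emph{admissible} pseudo-orbits, along which no species has sustained growth after being common, or sustained decline before being common.
\begin{description}
\item[Condition A] \emph{along every admissible pseudo-orbit, some species has a positive long-term growth rate.}
\end{description}
We prove that Condition A is equivalent to robust permanence of \eqref{model}, with no smoothness assumption. It is strictly weaker than Condition C. We then determine how the answer depends on the topology. Under a generic assumption at the origin, Condition A is necessary and sufficient in every H\"older topology $C^\alpha$ with $\alpha<1$. It is not necessary in the $C^1$ topology. Thus the two notions of robust permanence in the literature are different.

Several older ideas enter the proofs. Asymptotic pseudo-orbits were studied in \cite{BH}, and chains were applied to persistence in \cite{HSZ}. Turning a pseudo-orbit into an orbit of a $C^0$-close map is classical \cite{W}. Rescaling logarithmic densities is familiar from heteroclinic cycles \cite{H94} and parallels fluid limits of queues \cite{D}. Repeating loops is a standard device for counter systems \cite{KM}. Our smooth perturbation works like a blender of Bonatti and D\'iaz \cite{BD}.

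Section 2 describes the model and Section 3 states the results. Section 4 contains the proofs of the general theorems. Section 5 constructs the two models that show their scope.

\section{Model and assumptions}

Species $i$ is described by a row vector $X^i\in\R^{n_i}_+$, and the community by $X=(X^1,\dots,X^m)\in\R^n_+$. Put $A=\diag(A_1,\dots,A_m)$ and $\Phi_A(x)=xA(x)$. We write $\|\cdot\|$ for the $\ell^1$ norm and the associated operator norm, $|\cdot|$ for the maximum norm, and $\one=(1,\dots,1)$. Logarithms and exponentials of vectors are taken entrywise. As in \cite{RSS}, a \emph{model} satisfies the following assumptions.
\begin{enumerate}
\item[\textbf{H1:}] The matrices $A_i(x)$ are non-negative and depend continuously on $x\in\R^n_+$.
\item[\textbf{H2:}] Each $A_i(x)$ is primitive, and its pattern of zeros does not depend on $x$.
\item[\textbf{H3:}] Some compact set $S_A$ contains a tail of every orbit.
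\end{enumerate}
By \textbf{H3} there is a largest compact invariant set $G_A$, and it is globally asymptotically stable \cite{Hale}. Here a set $M$ is invariant if $\Phi_A(M)=M$. Enlarging $S_A$, we assume that $\Phi_A$ maps $S_A$ into its interior relative to $\R^n_+$.

The \emph{extinction set} is $S_0=\{x:\prod_i\|x^i\|=0\}$. The model is \emph{permanent} if there is $\eta>0$ such that $\liminf_t\min_i\|X^i_t\|>\eta$ whenever $X_0\notin S_0$. Let $N_\delta(\cdot)$ denote the $\delta$-neighborhood in $\R^n_+$. A \emph{$\delta$-perturbation} of $A$ is a model $B$ with $S_B\subset N_\delta(S_A)$ and $\|B-A\|\le\delta$ on $N_1(S_A)$. The model $A$ is \emph{robustly permanent} if, for some $\delta>0$, all $\delta$-perturbations are permanent with the same $\eta$.

For continuous $\xi:\R^n_+\to\R^n$ we abbreviate $A(x)\diag(e^{\xi(x)})$ to $Ae^\xi$. If $\xi$ vanishes outside $S_A$ and is small enough, then every orbit of $Ae^\xi$ enters $S_A$ and stays there. So $Ae^\xi$ is a $\delta$-perturbation.

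\section{Results}

\subsection{Growth rates along pseudo-orbits and robustly unsaturated sets}

Throughout, $M\subset S_0$ is a non-empty compact invariant set that is isolated in $S_0$. That is, it has a compact neighborhood $N\subset S_A$ such that $M$ is the largest invariant subset of $N\cap S_0$. Its \emph{continuation} $M_B$ is the largest $\Phi_B$-invariant subset of $N\cap S_0$. The set $M$ is \emph{unsaturated} if it is also isolated in $\R^n_+$ and no orbit outside $S_0$ converges to it. It is \emph{robustly unsaturated} if, for some $\delta>0$, the set $M_B$ is unsaturated for every $\delta$-perturbation $B$.

A \emph{pseudo-orbit} in $M$ is a sequence $\by=(y_t)_{t\ge0}$ in $M$ with $\|y_{t+1}-\Phi_A(y_t)\|\to0$. Its growth rates are
\[
r_i(\by;s,t)=\frac{1}{t-s}\log\|A_i(y_s)\cdots A_i(y_{t-1})\|,\qquad r_i(\by)=\limsup_{t\to\infty}r_i(\by;0,t).
\]
For the true orbit of a point $x$ the same formula defines the usual exponent $r_i(x)$, and $r_i(\mu)=\int r_i\,d\mu$.

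\begin{definition}
A pseudo-orbit $\by$ is \emph{admissible} if for each $\eta>0$ there is $T_\eta$ such that, for all $i$ and all $t\ge s+T_\eta$,
\[
\|y^i_s\|\ge\eta\ \Longrightarrow\ r_i(\by;s,t)\le\eta,\qquad\qquad
\|y^i_t\|\ge\eta\ \Longrightarrow\ r_i(\by;s,t)\ge-\eta .
\]
\end{definition}

We also consider time-dependent perturbations. For vectors with positive entries put
\[
d(x,x')=|\log x-\log x'|,\qquad D(x)=1+|\log x|.
\]
An \emph{$\eps$-chain} is a finite or infinite sequence of positive vectors $x_t\in N_\eps(M)$ with $d(x_{t+1},\Phi_A(x_t))\le\eps$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\max_ir_i(\by)>0$ for every admissible pseudo-orbit $\by$ in $M$.
\item[(ii)] There is $\eps>0$ such that every $\eps$-chain $x_0,\dots,x_T$ has $T\le D(x_0)/\eps$.
\item[(iii)] $M$ is robustly unsaturated.
\item[(iv)] There is $\delta>0$ such that no $\delta$-perturbation that equals $A$ on $S_0$ has an orbit outside $S_0$ converging to $M$.
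\end{enumerate}
\end{theorem}

The main theorem of \cite{RSS} deduces (iii) from the assumption that $\max_ir_i(\mu)>0$ for all invariant measures on $M$. That assumption therefore implies (i). In the other direction, true orbits in $M$ are admissible, by (F1) and (F2) below. So one point $x\in M$ with $\max_ir_i(x)\le0$ rules out (iii). This gives the necessary condition of \cite{RSS} without differentiability.

\subsection{Robust permanence and the choice of topology}

Condition A is statement (i) for $M=G_A\cap S_0$.

\begin{corollary}\label{global}
The following are equivalent: Condition A holds; $A$ is robustly permanent; every model that equals $A$ on $S_0$ is permanent.
\end{corollary}

In particular, every sufficient condition for permanence of continuous models that only involves the matrices on the extinction set implies Condition A.

The perturbations that prove necessity in Theorem~\ref{main} are merely continuous. The next theorem makes them smooth, with bounded derivatives. Note that $r_i(0)$ is the logarithm of the spectral radius of $A_i(0)$.

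\begin{theorem}\label{smooth}
Let $A$ be $C^1$, and assume that $0\notin M$ or that $r_i(0)\ne0$ for all $i$. Suppose that (i) fails. Then there are a constant $C$ and, for all small $h>0$, $C^\infty$ maps $\xi_h:\R^n_+\to\R^n$ that vanish outside $S_A$ and satisfy
\[
|\xi_h(x)|\le Ch,\qquad |\xi_h(x)-\xi_h(x')|\le C\|x-x'\|,
\]
with the following property. Every model sufficiently $C^1$-close to $Ae^{\xi_h}$ on $S_A$ has an orbit in $N\setminus S_0$ with
\[
\limsup_{t\to\infty}\frac1t\log\min_i\|X^i_t\|<0.
\]
\end{theorem}

For $0<\alpha\le1$, call a $C^1$ model $A$ \emph{$C^\alpha$ robustly permanent} if there is $\delta>0$ such that a $C^1$ $\delta$-perturbation $B$ is permanent whenever the $\alpha$-H\"older constant of $B-A$ on $S_A$ is at most $\delta$. No common $\eta$ is required. The $\alpha$-H\"older constant of $Ae^{\xi_h}-A$ is $O(h^{1-\alpha})$, so we obtain the following.

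\begin{corollary}\label{holder}
Let $A$ be $C^1$ with $r_i(0)\neq0$ for all $i$, and let $0<\alpha<1$. Then $A$ is $C^\alpha$ robustly permanent if and only if Condition A holds.
\end{corollary}

Our last theorem shows that Theorem~\ref{main} strictly extends the criterion of \cite{RSS}, and that Corollary~\ref{holder} is false for $\alpha=1$.

\begin{theorem}\label{examples}
There are $C^\infty$ models with $m=3$ and $r_i(0)>0$ for all $i$ of each of the following kinds.
\begin{enumerate}
\item[(a)] The model is robustly permanent, but Condition C fails.
\item[(b)] The model is $C^1$ robustly permanent, even with a common $\eta$, but Condition A fails. Hence it is not $C^\alpha$ robustly permanent for any $\alpha<1$.
\end{enumerate}
\end{theorem}

Three species are needed in both parts. For two species and $C^2$ maps, Condition C is shown to be necessary in \cite{RSS} by means of $C^1$-small perturbations. We do not characterize $C^1$ robust permanence for $m\ge3$, and we do not know whether the assumption $r_i(0)\ne0$ can be dropped from Corollary~\ref{holder}.

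\section{Proofs}

Choose $a_0>0$ so that the non-zero entries of $A$ lie in $[a_0,1/a_0]$ on $N_1(S_A)$. Call a non-negative $n_i\times n_i$ matrix \emph{regular} if its entries are at most $3/a_0$, and are at least $a_0/3$ wherever $A_i$ is non-zero. By \textbf{H2} there is $s_0$ such that all products of $s_0$ regular matrices have entries between two positive constants. This gives the following facts, the last one by Birkhoff's contraction theorem \cite{Bi}.
\begin{enumerate}
\item[(F1)] There is $H$ such that a non-zero vector $v\ge0$ multiplied by at least $s_0$ regular matrices is \emph{balanced}: its entries are positive and their ratios are at most $H$.
\item[(F2)] If the ratios of the entries of $v>0$ are at most $2H$, then $\log\|vQ\|=\log\|v\|+\log\|Q\|+O(1)$ for non-zero $Q\ge0$, and $d(vQ,vQ')=O(\|Q-Q'\|)$ for regular $Q,Q'$.
\item[(F3)] Regular matrices expand neither $d$ nor the projective distance $\min_cd(e^cv,w)$. Products of $s_0$ of them contract the projective distance by a fixed factor less than $1$.
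\end{enumerate}
We call $x$ balanced if each non-zero $x^i$ is balanced. Points of $M$ are balanced. So are the points of an $\eps$-chain with $\eps\le1$, after the first $s_0$.

The main step towards Theorem~\ref{main} turns long finite chains into infinite ones.

\begin{proposition}\label{key}
Suppose that (ii) fails.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is an infinite $\eps$-chain with $\liminf_tD(x_t)/t>0$.
\item[(b)] There is a sequence $(x_t)_{t\ge0}$ that, for every $\eps>0$, is eventually an $\eps$-chain.
\end{enumerate}
\end{proposition}

We prove this in Sections \ref{s:counter} and \ref{s:key}, after deducing the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\Rightarrow$(iii). Decrease $\eps$ so that $N_\eps(M)\subset N$. As $\delta\to0$, limits of bi-infinite orbits of $\delta$-perturbations in $N\cap S_0$ are orbits of $\Phi_A$. Hence $M_B\subset N_{\eps/2}(M)$ for small $\delta$. By (F1) and (F2), a forward orbit of $\Phi_B$ in $N_\eps(M)\setminus S_0$ would be an infinite $\eps$-chain after $s_0$ steps. There is no such orbit, so $M_B$ is unsaturated.

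(iii)$\Rightarrow$(iv). If $B=A$ on $S_0$, then $M_B=M$.

(iv)$\Rightarrow$(ii). Suppose (ii) fails, and take $(x_t)$ from Proposition~\ref{key}(b). It accumulates only on $M$, so each point occurs finitely often. After erasing loops the points are distinct. Discard an initial segment, and set $\xi(x_t)=\log x_{t+1}-\log\Phi_A(x_t)$. Set $\xi=0$ on $S_0$ and outside the interior of $S_A$. Then $\xi$ is continuous on a closed set and is as small as we please. Extend it by Tietze's theorem, with the same bound. The model $Ae^\xi$ equals $A$ on $S_0$ and has $(x_t)$ as an orbit, so (iv) fails.

(i)$\Rightarrow$(ii). Suppose (ii) fails. Take a balanced sequence as in Proposition~\ref{key}(b), and let $y_t\in M$ be nearest to $x_t$. Then $\by$ is a pseudo-orbit and $d(x_{t+1},x_tA(y_t))\to0$. By (F2) and (F3),
\[
r_i(\by;s,t)=\frac{\log\|x^i_t\|-\log\|x^i_s\|}{t-s}+o(1)\qquad\text{as }t-s\to\infty,
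\]
uniformly in $s$. The numbers $\|x^i_t\|$ are bounded. They are bounded away from zero over the times at which $\|y^i_t\|\ge\eta$. Hence $\by$ is admissible and $r_i(\by)\le0$ for all $i$.

(ii)$\Rightarrow$(i). Let $\by$ be admissible with all $r_i(\by)\le0$. Fix $i$ and $\eta>0$, and put
\[
p_t=\one A_i(y_0)\cdots A_i(y_{t-1}),\qquad \sigma_t=\log\|p_t\|,\qquad b_t=\|y^i_t\|.
\]
For fixed $k$ we have $y^i_t-y^i_{t-k}A_i(y_{t-k})\cdots A_i(y_{t-1})\to0$. Taking $k$ large and using (F3), we get
\begin{equation}\label{direction}
y^i_t-b_te^{-\sigma_t}p_t\to0,\qquad\text{and hence}\qquad b_{t+k}-b_te^{\sigma_{t+k}-\sigma_t}\to0\quad\text{for each }k\in\Z.
\end{equation}
We claim that, for some $t_0$ and all $s,t\ge t_0$,
\begin{equation}\label{sandwich}
(b_t-\eta)e^{\sigma_s-\sigma_t}\le(b_s+\eta)e^{\eta|t-s|}.
\end{equation}
We may assume $b_t>\eta$. Admissibility and (F2) give $\sigma_s-\sigma_t\le\eta|t-s|/2+O(1)$ when $|t-s|\ge T_{\eta/2}$, whether $s>t$ or $s<t$. This proves \eqref{sandwich} when $|t-s|$ exceeds a constant. For the finitely many other values of $t-s$ it follows from \eqref{direction}. Now define
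\[
c_t=\inf_{s\ge t_0}\{\log(b_s+\eta)-\sigma_s+\eta|t-s|\},\qquad x^i_t=e^{c_t}p_t\qquad(t\ge t_0).
\]
The infimum is finite because $r_i(\by)\le0$. We have $d(x^i_{t+1},x^i_tA_i(y_t))=|c_{t+1}-c_t|\le\eta$. Inequality \eqref{sandwich} and the choice $s=t$ give $b_t-\eta\le\|x^i_t\|\le b_t+\eta$. So $\|x^i_t-y^i_t\|\le2\eta$ for large $t$, by \eqref{direction}. Doing this for every $i$, with $\eta$ small, produces an infinite $\eps$-chain for any given $\eps$. Thus (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Let $M=G_A\cap S_0$, the largest compact invariant subset of $S_0$. Assume Condition A and take $\eps$ from (ii). For small $\delta$, the $\omega$-limit sets of a $\delta$-perturbation $B$ lie in any prescribed neighborhood of $G_A$, by the limit argument used above. So there are constants $K,L$, independent of $B$, for which every orbit outside $S_0$ has a tail with three properties: it is balanced, $D$ changes by at most $K$ per step, and each stretch with $D\ge L$ is an $\eps$-chain. By (ii) this tail visits $\{D<L\}$, and afterwards $D\le(L+K)(1+K/\eps)$. Hence $A$ is robustly permanent.

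Condition A depends only on the restriction of $A$ to $S_0$, so every model with the same restriction is permanent too. If Condition A fails, then (iv) fails, and this contradicts both of the other statements.
\end{proof}

\subsection{Counter systems}\label{s:counter}

Near $M$, the logarithm of a rare species behaves like a counter that affects the dynamics only when it runs out. We show that in such a system a small drift allows any long run to be reproduced at any other large scale. The difficulty is that the counters may have very different orders of magnitude.

A \emph{counter system} with $k\ge0$ counters is a finite directed multigraph with the following data. Each vertex $q$ carries a set $Z(q)\subset\{1,\dots,k\}$. Each edge $e$ carries an increment $g(e)\in\R^k$ and an output vector $f(e)$ whose first coordinate is $1$. A \emph{state} is a pair $a=(q,z)$ with $z\in\R^k_+$ and $z_i=0$ for $i\in Z(q)$. An \emph{$\eps$-run} of duration $T$ is a path $e_0,\dots,e_{T-1}$ with states $(q_t,z(t))$ at its vertices such that
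\[
|z(t+1)-z(t)-g(e_t)|\le\eps .
\]
Its \emph{output} is $F=\sum_tf(e_t)$, whose first coordinate is $T$.

Put $z_0=0$. The \emph{size} and the \emph{type} of a state are
\[
|a|=1+\max_iz_i,\qquad \tau(a)=\big(q,(\tau_{ij})_{0\le i,j\le k}\big),\quad \tau_{ij}=\frac{1+z_i}{2+z_i+z_j}.
\]
Types with different vertices are at distance $1$; otherwise we use the maximum norm. Thus types lie in a compact space. Since $(1+z_i)/|a|=\min_j\tau_{ij}/(1-\min_j\tau_{ij})$, this ratio is a $4$-Lipschitz function of the type. In particular so is $1/|a|$.

\begin{lemma}\label{scale}
Given a counter system and $\eps\ge0$, $\delta>0$, $R\ge1$, there is $\kappa>0$ with the following property. Let an $\eps$-run of duration $T\ge1/\kappa$ and output $F$ lead from $a$ to $b$, where $|a|,|b|\le RT$. Let $a',b'$ be states and $T'\ge1/\kappa$ a real number such that
\[
\big(\tau(a'),\tau(b'),|a'|/T',|b'|/T'\big)\quad\text{is within $\kappa$ of}\quad\big(\tau(a),\tau(b),|a|/T,|b|/T\big).
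\]
Then some $(\eps+\delta)$-run from $a'$ to $b'$ has output $F'$ with $|F'/T'-F/T|\le\delta$.
\end{lemma}

\begin{proof}
We use induction on $k$. It suffices to obtain the conclusion with $3\delta$ in place of $\delta$, for $\delta<1/3$. Let $K=R+1+\eps+\max|g|$, so that counters change by at most $K$ per step. If $k=0$ all sizes equal $1$; then Steps 1 and 2 are vacuous with $L=2$, and Step 3 alone gives the result.

\emph{Step 1: copying short runs.} A \emph{stride} is an $\eps$-run from a state $a$ whose duration lies between $|a|/(16K)$ and $|a|/(3K)$. Given $\beta>0$ and $\lambda\ge1$, call $a'$ a \emph{$\lambda$-copy} of $a$ if their types are within $\beta$ and $e^{-\beta}\le|a'|/(\lambda|a|)\le e^\beta$. We claim that for small $\beta$ and large $L$ the following holds.
\begin{quote}
Let a stride of duration $T$ and output $F$ lead from $a$ to $b$, with $|a|\ge L$. Then any $\lambda$-copies $a',b'$ of $a,b$ are joined by an $(\eps+\delta)$-run with $|F'-\lambda F|\le\delta\lambda T$ and all sizes at least $\lambda|a|/2$.
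\end{quote}
Let $i$ be the largest counter of $a$. It stays positive during the stride. Delete the vertices with $i\in Z(q)$, forget counter $i$, and append $g_i$ to the output. This gives a system with $k-1$ counters that contains the stride. At both ends and for every $j$, the numbers $(1+z_j')/(\lambda T)$ and $(1+z_j)/T$ differ by $O(K\beta)$. So, for any $\delta'>0$, the induction hypothesis applies with $R=17K$, tolerance $\delta'$ and $T'=\lambda T$, once $\beta$ is small and $L$ is large.

It remains to restore counter $i$ along the new path. Let $G$ and $G'$ be the sums of $g_i$ along the old and new paths. Then
\[
|z_i(b')-z_i(a')-G'|\le\lambda|z_i(b)-z_i(a)-G|+O(\delta'+K\beta)\lambda T\le\big(\eps+O(\delta'+K\beta)\big)\lambda T.
\]
The new duration is within $\delta'\lambda T$ of $\lambda T$. Spreading the discrepancy evenly costs at most $\eps+\delta$ per step if $\delta'$ and $\beta$ are small. The restored counter starts with $1+z_i\ge(1-O(\beta))\lambda|a|$ and moves by at most $(1+\delta')\lambda|a|/3$. This proves the claim.

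After increasing $L$, copies always exist: \emph{if $|a|\ge L$ and $\ell\ge L$, then some state of size $\ell$ has type within $\beta/2$ of $\tau(a)$.} Otherwise take counterexamples with $|a|,\ell\to\infty$ and convergent types. The indices $0,\dots,k$ split into classes $J_0\ni0,J_1,\dots,J_p$, with $p\ge1$, according to the order of magnitude of $1+z_i$, listed increasingly. Keep the counters in $J_0$. For $s\ge1$, multiply the numbers $1+z_i$, $i\in J_s$, by a common factor so that the largest becomes $\ell^{s/p}$. Eventually this gives states of size $\ell$, and they have the same limiting type. This is a contradiction.

Take also $L\ge16K$, and call a run \emph{deep} if all its sizes are at least $L$. A deep $\eps$-run from $a$ of duration at least $|a|/(8K)$ can be cut into strides. Indeed, from each cut point $a_i$ take $\lfloor|a_i|/(8K)\rfloor$ steps, and attach any remainder to the last piece. Consecutive cut points have sizes within a factor $3/2$ of each other. The whole run can then be copied, stride by stride, with any factor $\lambda\ge1$.

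\emph{Step 2: changing the factor.} Partition the types into $P$ \emph{cells} of diameter at most $\beta/2$. A \emph{rising loop} is a part of a deep run from a cut point $a_i$ to a later cut point $a_j$ in the same cell, with $|a_j|\ge e^{-\beta/4}|a_i|$. Until a rising loop is completed, the sizes of the cut points in each cell decrease geometrically. Their overall maximum can then increase only on a first visit to a cell. So their sum is at most $\Gamma|a|$, where $\Gamma=P(3/2)^P/(1-e^{-\beta/4})$. Consequently, a deep run from $a$ that lasts longer than $\Gamma|a|$ completes a rising loop by time $\Gamma|a|$.

Consider a state with type within $\beta/2$ of $\tau(a_i)$ and size $\lambda e^\vartheta|a_j|$, where $\beta/2\le\vartheta\le\beta$. It is a $\lambda$-copy of $a_j$. It is also a $\gamma\lambda$-copy of $a_i$, where
\[
\gamma=e^\vartheta|a_j|/|a_i|\ge e^{\beta/4}.
\]
So after copying the loop with factor $\lambda$ we may restart from $a_i$ with factor $\gamma\lambda$. The available $\gamma$ fill an interval, and their finite products contain a half-line. We can therefore start with a factor $\lambda_0\ge1$, repeat the loop, and continue with factor $\lambda$, provided $\lambda/\lambda_0$ exceeds a threshold that depends on the run. The factors grow geometrically. Hence this changes the output by at most $\Gamma'\lambda|a|$, compared with copying at factor $\lambda$ throughout, where $\Gamma'$ does not depend on the run.

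The same argument works at the final state $b$. If the run lasts longer than $\Gamma|b|$, then its last $\Gamma|b|$ steps contain cut points $a_i,a_j$, $i<j$, in one cell with $|a_i|\ge e^{-\beta/4}|a_j|$. Using $-\vartheta$ for $\vartheta$, we can lower the factor from $\lambda$ to any $\lambda_1\ge1$ with $\lambda/\lambda_1$ large. This changes the output by at most $\Gamma'\lambda|b|$. Both changes can be made if the run lasts longer than $\Gamma(|a|+|b|)$.

\emph{Step 3: general runs.} Suppose the conclusion with $3\delta$ fails for $\kappa=1/j$, with data $a^j,b^j,T_j,F_j,a'^j,b'^j,T'_j$. Pass to a subsequence along which the types, $|a^j|/T_j$, $|b^j|/T_j$ and $F_j/T_j$ converge. The initial end is then of one of three kinds:
\begin{itemize}
\item \emph{bounded}: $a^j$ and $a'^j$ converge to the same state;
\item \emph{intermediate}: $|a^j|,|a'^j|\to\infty$, while $|a^j|/T_j$ and $|a'^j|/T'_j$ tend to $0$;
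\item \emph{large}: these two ratios have the same positive limit.
\end{itemize}
The same holds for the final end. Choose $L_1\ge L+K$ above the sizes of the bounded ends. Call a state \emph{low} if its size is at most $L_1$. Partition the low states into finitely many boxes, each with one vertex and diameter at most $\delta$. Let $\sigma_j=o(T_j)$ be the maximum of $L_1$ and the sizes of the intermediate ends.

Fix a large $j$. For much larger $l$ we build a run from $a'^l$ to $b'^l$ out of the $j$th run. Put $\lambda=T'_l/T_j$.

Go to the first low state of the $j$th run. Call the part from there to the last visit to the same box a \emph{circuit}. Go to the next low state, and repeat. The remaining parts are \emph{excursions}. The number of parts is bounded independently of $j$. Each excursion is deep, or is a single step between low states.

Repeat each circuit $\lceil\lambda\rceil$ times, at an extra error of at most $\delta$ at the junctions. Low ends of excursions are kept, so they require the factor $1$. A large end $a^j$ is replaced by $a'^l$, which is a $\lambda$-copy of it. An intermediate end $a^j$ is replaced by $a'^l$, which is a $\lambda_0$-copy with $\lambda_0=|a'^l|/|a^j|$. Here $\lambda_0\to\infty$ and $\lambda_0/\lambda\to0$ as $l\to\infty$. The final end is treated alike. There are three cases for an excursion.
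\begin{itemize}
\item If it lasts longer than $2\Gamma\sigma_j$, copy it with factor $\lambda$, using Step 2 at each end that is not large. This case includes any excursion that is the whole run, and any excursion with a large end.
\item If it is shorter and both ends are low, keep it.
\item Otherwise one end is low and the other is intermediate. As $j$ is large, it lasts longer than $\Gamma L_1$. Copy it with the factor $\lambda_0$ of its intermediate end, using Step 2 at the low end.
\end{itemize}
The copied excursions can be cut into strides. Indeed, one that starts at a non-low state $a^j$ lasts at least $\min\{T_j,(|a^j|-L_1)/K\}\ge|a^j|/(8K)$.

Finally replace the bounded ends by $a'^l$ or $b'^l$, at an extra error of at most $\delta$ each. We obtain an $(\eps+3\delta)$-run with
\[
|F'-\lambda F_j|\le\delta\lambda T_j+O(\lambda\sigma_j)+o(\lambda)\qquad(l\to\infty),
\]
where the constant in $O(\cdot)$ does not depend on $j$. For $j$ and then $l$ large this gives $|F'/T'_l-F_l/T_l|\le3\delta$, a contradiction.
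\end{proof}

\begin{lemma}\label{pump}
Given a counter system and $\delta>0$, there are $L,\Gamma$ such that the following hold.
\begin{enumerate}
\item[(a)] If a $0$-run from $a$ has all sizes at least $L$ and lasts longer than $\Gamma|a|$, then there is an infinite $\delta$-run whose size grows at least linearly in time.
\item[(b)] The infinite $0$-runs whose sizes tend to infinity fall into finitely many classes with this property. For two runs in one class, there are $\delta$-runs from arbitrarily late states of the first to states of the second.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{scale}, Steps 1 and 2 above are valid in every counter system. We use them with $\eps=0$.

For (a), repeat a rising loop forever with a fixed $\gamma>1$. The $s$th repetition ends by time $O(\gamma^s)$ and has sizes at least $\gamma^{s-1}L/2$.

For (b), cut a deep tail of each run into strides. Assign to the run a cell that contains infinitely many of its cut points. The first run has arbitrarily late rising loops from a cut point $a_i$ in this cell. The second run has cut points of arbitrarily large size with type within $\beta/2$ of $\tau(a_i)$. By Step 2, any large enough one is reached from $a_i$ by repeating the loop.
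\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{s:key}

Given $\eps>0$, we encode chains in a counter system with $m$ counters and output $f=1$. Take $\eta>0$ small and $\ell\in\eta\Z$ large. For a balanced positive $x\in N_\eta(M)$, obtain $\hat x$ by rounding $\log x$ to $\eta\Z^n$. Put
\[
z_i=\max\{0,-\ell-\log|\hat x^i|\},\qquad q=(e^{z_i}\hat x^i)_{i\le m},\qquad Z(q)=\{i:|q^i|>e^{-\ell}\}.
\]
Only finitely many $q$ occur, and these are the vertices. Each step $x\to x'$ of a balanced $\eta$-chain defines an edge $q\to q'$ with increment $z'-z$. The increments lie in a bounded subset of $\eta\Z^m$, so there are finitely many edges. Balanced $\eta$-chains thus give $0$-runs, with sizes that differ from $D(x_t)$ by a bounded amount.

Conversely, a state $(q,\tilde z)$ defines the point $\tilde x=(e^{-\tilde z_i}q^i)_{i\le m}$. Suppose a step of an $\eta$-run uses the edge defined by $x\to x'$. Its points satisfy
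\[
\tilde x^i=e^{c_i}\hat x^i,\qquad \tilde x'^i=e^{c'_i}\hat x'^i,\qquad |c'_i-c_i|\le\eta,
\]
so $d(\tilde x',\tilde xA(x))\le4\eta$. Also $\|\tilde x-\hat x\|$ and $\|\tilde x'-\hat x'\|$ are at most $ne^{-\ell}$. By uniform continuity of $A$ we can choose $\eta$ and $\ell$ so that all $\eta$-runs give $\eps$-chains, even after their points are moved by $d$-distance $\eta$.

Since (ii) fails, for every $j$ there is a $1/j$-chain with $T>jD(x_0)$. Along it $D\ge\log j$, and $D(x_{s_0})\le D(x_0)+O(1)$. Remove its first $s_0$ points. For large $j$ the resulting $0$-run satisfies the hypothesis of Lemma~\ref{pump}(a) with $\delta=\eta$. This proves (a).

For (b), let $\mathbf x^j$ be a balanced infinite $1/j$-chain given by (a). For each $k$, all but finitely many of them give $0$-runs in the system built for $\eps=1/k$. Choose infinite sets $J_1\supset J_2\supset\cdots$ such that the runs with $j\in J_k$ lie in one class of Lemma~\ref{pump}(b) for that system. Pick $j_k\in J_k$ with $j_k\ge k$. Successively for $k=1,2,\dots$, follow $\mathbf x^{j_k}$ for at least one step, and then pass to $\mathbf x^{j_{k+1}}$ along a $1/k$-chain. This is the required sequence. \qed

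\subsection{Proof of Theorem~\ref{smooth}}

The perturbation will oscillate rapidly with the total density $\|x\|$. The fine structure of the initial condition then selects the errors needed to follow a given chain. A perturbation with bounded derivative cannot do this near the origin, so we first move the errors of the chain away from there.

If $0\in M$ and all $r_i(0)<0$, take $\xi_h=0$. The origin is then exponentially attracting for all nearby models. We exclude this case from now on.

\emph{Step 1: constants.} Let $(x_t)$ be a balanced $\eps$-chain from Proposition~\ref{key}(a). Let $A'$ be any $C^1$ non-negative block diagonal matrix function within $\eps$ of $A$ in $C^1$ on $S_A$. The number $\eps$ will be chosen last.

Put $\Psi(y)=\log\Phi_{A'}(e^y)$. With $x=e^y$,
\[
\frac{\partial\Psi_k}{\partial y_l}=\frac{x_lA'_{lk}}{(xA')_k}+x_l\,\frac{(x\,\partial_lA')_k}{(xA')_k}.
\]
The first term defines a stochastic matrix $P$, so $P\one=\one$ and $|Pv|\le|v|$. Suppose $x\in N$ and the ratios of entries within each species are at most $2H$. Then, with $\Lambda\ge1$ depending only on $A$,
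\begin{equation}\label{derivative}
|D\Psi(y)v-Pv|\le\Lambda\|x\|\,|v|,\qquad |D\Psi(y)v|\le\Lambda|v|.
\end{equation}

Let $\nu_i$ be a positive right eigenvector of $A_i(0)$, scaled so that $\zeta_i(x)=-\log(x^i\nu_i)\ge1$ on $S_A$. Fix a small $\theta>0$. A \emph{passage} is a maximal interval of times $[a,b)$ on which $\|x_t\|\le2\theta$. If $0\notin M$, there are no passages for small $\theta$ and $\eps$. Otherwise, in each step that starts in a passage, $\zeta_i(x_t)$ moves by at least $|r_i(0)|/2$ in the direction of $-r_i(0)$. So passages are finite. Summing geometric series, we get
\begin{equation}\label{sums}
\sum_{a\le t<b}\|x_t\|\le C_0\theta,\qquad \sum_{a\le t<b}\|x_t\|^{1/2}\le C_0,
\end{equation}
with $C_0\ge1$ independent of $\theta$ and $\eps$. We fix $\theta\le1/(8\Lambda C_0)$ and put $\ell=8C_0+3$.

\emph{Step 2: removing the errors near the origin.} We construct positive vectors $\tilde x_t$ such that
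\begin{equation}\label{close}
d(\tilde x^i_t,e^{c^i_t}x^i_t)=O(\eps)\quad\text{for some numbers }c^i_t=O(\eps\zeta_i(x_t)).
\end{equation}
The errors $e_t=d(\tilde x_{t+1},\Phi_{A'}(\tilde x_t))$ will be $O(\eps)$, and so will their \emph{sum} over each passage. If there are no passages, take $\tilde x_t=x_t$.

Otherwise fix $i$. On a passage put $p_t=x^i_aA'_i(x_a)\cdots A'_i(x_{t-1})$ for $a\le t\le b$. Each step of the chain differs by $O(\eps)$ from multiplication by $A'_i(x_t)$. So (F3) gives numbers $\phi_t$, with $\phi_a=0$, such that $d(p_t,e^{\phi_t}x^i_t)=O(\eps)$. It follows that $\phi_{t+1}-\phi_t=O(\eps)$. Consider the recursion
\[
c_{t+1}-c_t=\phi_{t+1}-\phi_t\quad\text{if $t$ is in a passage},\qquad
\frac{c_{t+1}}{\zeta_i(x_{t+1})}=\frac{c_t}{\zeta_i(x_t)}\quad\text{otherwise}.
\]
If $r_i(0)<0$, solve it forward from $c_0=0$. If $r_i(0)>0$, solve it backward from $c_T=0$ and take a subsequential limit as $T\to\infty$. In the direction of solving, $\zeta_i$ increases by a fixed amount in each step of a passage. Hence $c_t=O(\eps\zeta_i(x_t))$. Since $\zeta_i(x_t)$ has bounded increments, also $c_{t+1}-c_t=O(\eps)$ for all $t$.

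Set $\tilde x^i_t=e^{c_a}p_t$ on a passage $[a,b)$, and $\tilde x^i_t=e^{c_t}x^i_t$ at other times. Then \eqref{close} holds. As $\|x^i_t\|$ is comparable to $e^{-\zeta_i(x_t)}$, it gives
\[
\|\tilde x_t-x_t\|=O(\eps\|x_t\|^{1/2}).
\]
Thus $e_t=O(\eps)$. If $t$ and $t+1$ lie in one passage, then $\tilde x_{t+1}=\tilde x_tA'(x_t)$, and so $e_t=O(\eps\|x_t\|^{1/2})$. By \eqref{sums} these errors sum to $O(\eps)$.

\emph{Step 3: the perturbation.} Choose points $v_1,\dots,v_k$ that are $\frac12$-dense in the cube $\{|v|\le4\ell\Lambda+1\}\subset\R^n$. Choose distinct $\sigma_1,\dots,\sigma_k$ within $1/(6\Lambda)$ of $\frac12$. Take $W\ge24\Lambda$ so large that the intervals $|\sigma-\sigma_s|\le\ell/W$ are disjoint subsets of $(0,1)$. Let $\gamma:\R\to\R^n$ be smooth, $1$-periodic and zero near the integers, with
\[
\gamma(\sigma)=v_s+W(\sigma-\sigma_s)\one\qquad\text{for }|\sigma-\sigma_s|\le\ell/W .
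\]
Let $\chi$ be smooth, equal to $1$ near $M$ and to $0$ outside $S_A$. Let $J$ be the integer with $\theta e^{-h}<e^{Jh}\le\theta$. Define
\[
\xi_h(x)=h\,\chi(x)\,\gamma\big(h^{-1}\log\|x\|\big)\quad\text{if }\|x\|\ge e^{Jh},\qquad \xi_h(x)=0\quad\text{otherwise}.
\]
This map is smooth and satisfies the stated bounds.

Fix a small $h$, and then $\eps$ much smaller than $h$. A model $B$ sufficiently $C^1$-close to $Ae^{\xi_h}$ has the form $A'e^{\xi_h}$ with $A'$ as above. In logarithmic coordinates $\Phi_B$ is $y\mapsto\Psi(y)+\xi_h(e^y)$.

Put $\tilde y_t=\log\tilde x_t$ and $\rho_t=e^{4\ell h}\|\tilde x_t\|$. On the ball $|y-\tilde y_t|\le4\ell h$ we have $e^y\in N$, $\chi(e^y)=1$ and $\|e^y\|\le\rho_t$, and \eqref{derivative} holds. If this ball contains a point with $\|e^y\|\le\theta$, then $t$ is in a passage. Each $e_t$ is at most $h$, and over each passage
\begin{equation}\label{passage}
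\sum e_t\le h,\qquad\sum\rho_t\le2C_0\theta\le\frac1{4\Lambda}.
\end{equation}

\emph{Step 4: following the chain.} A \emph{curve at time $t$} is a $C^1$ map $y(u)$ on a compact interval with $|y-\tilde y_t|\le4\ell h$ and $|y'-\one|\le\frac12$. Along it, $\log\|e^y\|$ has derivative in $[\frac12,\frac32]$. The curve is \emph{fresh} if its interval is $[-\ell h,\ell h]$, $|y(0)-\tilde y_t|\le h$ and $|y'-\one|\le\frac18$. It is \emph{ready} if $h^{-1}\log\|e^y\|$ covers $[j,j+1]$ for some integer $j\ge J$.

\emph{The image of a ready curve contains a fresh curve.} Use $\sigma=h^{-1}\log\|e^y\|-j\in[0,1]$ as parameter, so that $|dy/d\sigma|\le3h$. Put $G(\sigma)=\Psi(y)-\tilde y_{t+1}$. Then $|G|\le(4\ell\Lambda+1)h$ and $|G'|\le3\Lambda h$. The image curve is $\tilde y_{t+1}+G(\sigma)+h\gamma(\sigma)$. Choose $s$ with $|G(\frac12)+hv_s|\le h/2$. Then $|G(\sigma_s)+hv_s|\le h$. In the parameter $u=hW(\sigma-\sigma_s)\in[-\ell h,\ell h]$, the image is fresh.

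\emph{Some piece of a fresh curve is carried, through curves, to a ready curve.} While the current curve is not ready, delete its part with $\|e^y\|>e^{Jh}$ and apply the dynamics to the rest, where it equals $\Psi$. Each deletion removes an end interval of length at most $4h$. As long as something remains, the time lies in a passage. A non-empty deletion requires $\rho_t\ge\theta/2$, which by \eqref{passage} happens at most $4C_0$ times in that passage. Since $4h(4C_0+1)<2\ell h$, the curve is never exhausted.

By \eqref{derivative}, one step multiplies $|y-\tilde y_t|$ by at most $1+\Lambda\rho_t$ and then adds at most $e_t$. It increases $|y'-\one|$ by at most $\frac32\Lambda\rho_t$. By \eqref{passage} and induction,
\[
|y-\tilde y_t|\le e^{1/4}(2\ell+1)h\le4\ell h,\qquad |y'-\one|\le\tfrac18+\tfrac38=\tfrac12.
\]
So the images remain curves. The passage is finite, so the process ends with a ready curve.

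Start with the fresh curve $\tilde y_0+u\one$ and alternate these two statements. We get nested non-empty compact intervals of initial conditions. A point in their intersection has an orbit in $N$ with $d(X_t,\tilde x_t)\le4\ell h$ for all $t$. The quantity $\max_i\zeta_i(x_t)=D(x_t)+O(1)$ grows at least linearly. By \eqref{close}, so does $\max_i\zeta_i(X_t)$. \qed

\section{Applications}

\subsection{Two species regulated by a third}

Both models in Theorem~\ref{examples} consist of two unstructured species, with densities $v=x^2$ and $w=x^3$, and a first species that decides which of them grows.

Write $u=x^1-L\one$. Any bounded smooth update $u\mapsto U(u,v,w)$ can be realized as follows. Take $L\ge1+\sup|U|$ and
\[
A_1(x)=\one^{\mathsf T}(U+L\one)/\psi(\|x^1\|).
\]
Here $\psi$ is smooth, $\psi(t)=t$ for $t\ge\frac12$, and $\max\{t,\frac14\}\le\psi(t)\le\frac12$ for $t\le\frac12$. The matrix $A_1$ is positive. It gives the update $U$ when $\|x^1\|\ge\frac12$, and the next value of $\|x^1\|$ is always at least $\min\{1,2\|x^1\|\}$.

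Let $q$ be the first coordinate of $u$. For $0\le j<k$, the system is in \emph{mode} $j$ if $|q-10j|\le1$. In even modes we call $w$ the \emph{riser} and $v$ the \emph{faller}; in odd modes the roles are exchanged. Fix numbers $\rho_j\ge\frac14$. Let $\phi>0$ be smooth, with $\phi(p)=8$ for $p\le4$ and $32\le p\phi(p)\le40$ for $p\ge4$. A density $p$ \emph{grows} if it is multiplied by $\phi(p)$. The rules are as follows.
\begin{itemize}
\item In mode $j$ the riser $p$ grows. The faller is multiplied by $8^{-\rho_j}$ if $p\le4$, and grows if $p\ge5$. If $q$ is at distance at least $\frac12$ from all modes, both species grow. Elsewhere the multipliers are smooth convex combinations of these.
\item The next value of $q$ is $g(q)$ plus a gate term. The function $g$ is smooth, bounded and non-decreasing, and $g(q)=10j+4(q-10j)$ in mode $j$.
\item The gate term is smooth with values in $[-10,10]$. It vanishes unless the system is in a mode and $1<p<3$. It equals $10$ at $(q,p)=(10j,2)$ if $j<k-1$, and $-10$ at $(q,p)=(10j,\frac52)$ if $j>0$.
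\end{itemize}
Then \textbf{H1}--\textbf{H3} hold with $S_A=[0,2L]^{n_1}\times[0,50]^2$. At the origin $q=-L\le-5$, so $r_i(0)\ge\log2$ for all $i$.

Consider an orbit outside $S_0$ of a small perturbation. Its tail obeys the rules up to additive errors $\eps$ in $u$ and factors $e^{\pm\eps}$ in $v,w$, where $\eps$ is as small as we please. A \emph{switch} is a step from one mode to another. A \emph{sojourn} is a maximal interval of times spent in one mode.

\begin{lemma}\label{switch}
If the orbit has finitely many switches, then eventually $v,w\ge30$. Otherwise its tail consists of sojourns in successively adjacent modes. During each sojourn the riser is below $1$, except at the last time, when it lies in $(1,3)$. If a sojourn of length $T$ in mode $j$ is followed by one of length $T'$, then
\begin{equation}\label{lengths}
|T'-\rho_jT|\le0.6+\eps(T+T').
\end{equation}
\end{lemma}

\begin{proof}
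If $q$ is in no mode, then $g(q)$ is at distance at least $3$ from all modes. So both species grow from then on. If the orbit stays in one mode forever, the riser reaches $[30,50]$ and stays there, and then so does the faller. This proves the first assertion.

A switch needs a non-zero gate term, and it can only lead to an adjacent mode. A riser that reaches $3$ stays above $3$ for the rest of its sojourn, which then cannot end in a switch. So the riser is multiplied by $8e^{\pm\eps}$ at each step and ends in $(1,3)$.

Finally, the faller of a sojourn was in $(1,3)$ one step before the sojourn began. It is multiplied by $8$ once, by $8^{-\rho_j}$ for $T$ steps, and by $8$ for $T'-1$ steps, up to the errors. It is then in $(1,3)$ again. Since $\log3/\log8<0.6$, this gives \eqref{lengths}.
\end{proof}

\subsection{Robust permanence without Condition C}

\begin{proof}[Proof of Theorem~\ref{examples}(a)]
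Take $n_1=1$, $k=4$ and $(\rho_0,\dots,\rho_3)=(2,\frac14,\frac14,2)$. For adjacent modes the product of the $\rho_j$ is at most $\frac12$. By \eqref{lengths}, three consecutive sojourn lengths $T,T',T''$ satisfy $T''\le\frac23T+4$ when $\eps$ is small. So an orbit with infinitely many switches eventually has sojourns of length at most $12$. Then each of $v,w$ exceeds $1$ at least once in every $24$ steps. Together with Lemma~\ref{switch}, this gives a lower bound common to all small perturbations. The model is robustly permanent.

The points $E_j$ with $q=10j$ and $v=w=0$ are fixed. Consider the point with $q=10j$, riser $2$ and faller $0$, where $j<3$. It has a backward orbit tending to $E_j$, and its forward orbit tends to $E_{j+1}$. With riser $\frac52$ we get an orbit from $E_j$ to $E_{j-1}$ for $j>0$. These orbits lie in $G_A\cap S_0$, so every Morse decomposition puts all the $E_j$ in one Morse set. The vectors of growth rates at $E_0$ and $E_3$ are $(0,-2,1)\log8$ and $(0,1,-2)\log8$. Hence $\mu=\frac12(\delta_{E_0}+\delta_{E_3})$ has $\max_ir_i(\mu)=0$, and Condition C fails.
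\end{proof}

\subsection{A model that is robustly permanent in $C^1$ but in no H\"older topology}

In the next model, an orbit heading for extinction must set a timer $c$ to a different tiny value in each round. A $C^1$-small perturbation cannot arrange this, because it sees almost the same state each time.

\begin{proof}[Proof of Theorem~\ref{examples}(b)]
Take $k=2$, $\rho_0=\rho_1=2$ and $u=(q,s,c)$ with $s=(s^1,s^2)$, so $n_1=4$. Let $\sigma$ be smooth, bounded, non-decreasing and equal to the identity on $[-3,3]$. The next value of $(s^1,s^2,c)$ is
\[
(q,\sigma(w-2),0)\quad\text{in mode }0,\qquad(4\sigma(s^1),4\sigma(s^2),2\sigma(c))\quad\text{in mode }1,
\]
extended smoothly and boundedly to other $q$. Multiply the gate term of mode $1$ by a smooth function with values in $[0,1]$ that vanishes unless $|s|<1$ and $1<c<3$, and equals $1$ at $(s,c)=(0,2)$. Lemma~\ref{switch} is unaffected.

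\emph{Condition A fails.} Let $q$ alternate between $0$ and $10$, each sojourn being twice as long as the previous one. Let $w=2$ at the end of each sojourn in mode $0$, and $v=\frac52$ at the end of each sojourn in mode $1$. This agrees with the rules for $v$ and $w$, and it gives $s=0$ in mode $1$. At the first time of a sojourn of length $T$ in mode $1$, replace $c=0$ by $c=2^{2-T}$. Then $c=2$ at its last time, and the switch occurs.

These replacements are the only errors, and they tend to zero. The product $vw$ is divided by $8$ at each step. The limit set of the sequence is thus an invariant subset of $S_0$, so it lies in $M=G_A\cap S_0$. For every $\eps$ the sequence is eventually an $\eps$-chain. Hence (ii) fails, and so does (i).

\emph{The model is $C^1$ robustly permanent.} Let $B$ be so close to $A$ that, in addition, $\Phi_B-\Phi_A$ has Lipschitz constant at most $\eps$ on $S_A$ for the norm $|\cdot|$. By Lemma~\ref{switch}, it suffices to show that no orbit has infinitely many switches. Suppose one does. By \eqref{lengths}, consecutive sojourn lengths satisfy $T<T'\le3T$. In mode $1$ the inequalities $|s|\ge1$ and $|c|\ge3$ each persist and prevent a switch. So $|s|<1$ and $|c|<3$ throughout every sojourn in mode $1$.

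Shift time so that the orbit has a sojourn in mode $0$ on $[t_0,0]$ and one in mode $1$ on $[1,T]$. Then $T\le3(1-t_0)$. Let $\bar X$ be the same orbit, shifted to a later switch from mode $0$ to mode $1$. We can arrange that $\bar X$ is in mode $0$ on $[t_0,0]$ and in mode $1$ on $[1,T+3]$. Put $\Delta_t=X_t-\bar X_t$. Up to errors of at most $\eps|\Delta_t|$, the components of $\Delta_{t+1}$ are
\[
\begin{array}{c|ccccc}
 &\Delta q_{t+1}&\Delta s_{t+1}&\Delta c_{t+1}&\Delta v_{t+1}&\Delta w_{t+1}\\\hline
t_0\le t\le0&4\Delta q_t\ \ (t\ne0)&(\Delta q_t,\Delta w_t)&0&\Delta v_t/64&8\Delta w_t\\
1\le t<T&4\Delta q_t&4\Delta s_t&2\Delta c_t&8\Delta v_t&\Delta w_t/64
\end{array}
\]
Use the weights $\omega_t=3^{t-T}$ for $t\ge0$ and $\omega_t=3^{-3t-T}$ for $t\le0$. Let $W=\max_{t_0\le t\le T}|\Delta_t|/\omega_t$.

We claim that every component of $\Delta_t$ is $O((1+\eps W)\omega_t)$, with a constant depending only on $A$. This holds at $t=t_0$ and $t=T$, since $\omega_{t_0}\ge\frac1{27}$, $\omega_T=1$ and $S_A$ is bounded. The other bounds follow from the table, by summing geometric series, in this order.
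\begin{enumerate}
\item Bound $\Delta q,\Delta s,\Delta v$ on $[1,T]$ backward from $T$. Their multipliers exceed $3$.
\item Bound $\Delta q_0$ and $\Delta w_0$ using $\Delta s_1$. Then bound $\Delta q,\Delta w$ on $[t_0,0]$ backward from $0$.
\item Bound $\Delta v$ on $[t_0,0]$ forward from $t_0$, using $\frac1{64}<\frac1{27}$.
\item Bound $\Delta s,\Delta c$ on $(t_0,0]$, and also $\Delta c_1,\Delta w_1$, by one step of the table.
\item Bound $\Delta c,\Delta w$ on $[1,T]$ forward from $1$. Their multipliers are less than $3$.
\end{enumerate}
Hence $W\le C(1+\eps W)$, and so $W\le2C$ for small $\eps$. The column for $c$ now gives
\[
|\Delta c_T|\le\sum_{t=0}^{T-1}2^{T-1-t}\,\eps W\,3^{t-T}\le2C\eps .
\]
On the other hand $c_T>1$, because $X$ switches at time $T$. And $|\bar c_T|\le\frac38+\eps$, because $|\bar c_{T+3}|<3$. For small $\eps$ this is a contradiction.

Thus every orbit outside $S_0$ of every such $B$ eventually satisfies $\|x^1\|\ge\frac12$ and $v,w\ge30$. The last assertion of (b) follows from Corollary~\ref{holder}.
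\end{proof}

\end{document}
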